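# Deformations of complete coassociative submanifolds without asymptotic hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce and Salur proved that the exponentially decaying deformations of an asymptotically cylindrical coassociative 4-fold form a smooth manifold. We remove the asymptotic hypotheses. For every complete coassociative 4-fold of bounded geometry and every $2\le p\le4$, the small $L^p$ deformations form a smooth manifold, possibly of infinite dimension. For closed $G_2$-structures this range of $p$ is optimal. If the cross-sections have bounded volume, the conclusion holds for all $1\le p\le\infty$. For ends that are only bi-Lipschitz to cylinders we compute the dimensions topologically. In the setting of Joyce and Salur we also enlarge the range of decay rates.

## 1. Introduction

### 1.1 Previous results

For an oriented 4-manifold $C$, let $b^+(C)$ be the supremum of the dimensions of subspaces of $H^2_c(C;\mathbb R)$ on which the cup product is positive definite. This is the number $\dim V_+$ of [JS]. McLean [Mc] proved that the deformations of a compact coassociative 4-fold $C$ form a smooth manifold of dimension $b^+(C)$.

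Now let $C$ be a coassociative 4-fold in an asymptotically cylindrical $G_2$-manifold, asymptotic at rate $\beta<0$ to the cylinder on a special Lagrangian 3-fold $L$. Orient $L$ so that $dt\wedge\mathrm{vol}_L$ orients $C$. Let $\lambda$ be the least positive eigenvalue of $-{*d}$ on coexact 1-forms on $L$. Let $\lambda_0>0$ be the square root of the least positive eigenvalue of the scalar Laplacian of $L$.

Joyce and Salur [JS, Theorem 1.1 and §4] proved that the space $\mathcal M_C^\gamma$ of nearby coassociative 4-folds asymptotic to the same cylinder at rate $\gamma$ is a smooth manifold of dimension $b^+(C)$, provided
$$\max(\beta,-\lambda,-\lambda_0)<\gamma<0 .$$
Salur [Sa] allowed $L$ to move, still requiring exponential convergence. She obtained a manifold of dimension $b^+(C)+\dim I$, where
$$I=\operatorname{im}\big(H^2(C;\mathbb R)\to H^2(L;\mathbb R)\big).$$

Lotay [Lo] proved smoothness for asymptotically conical coassociative 4-folds in $\mathbb R^7$ at generic rates in $[-2,1)$. There are parallel results for special Lagrangians with conical ends [Ma, Pa] and cylindrical ends [ST, Ta]. As far as I know, all earlier smoothness theorems for complete noncompact coassociative or special Lagrangian submanifolds prescribe a model at infinity and use its Fredholm theory.

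### 1.2 Setting

Let $\varphi$ be a closed $G_2$-structure on a 7-manifold $M$. It need not be torsion-free, and $M$ need not be complete. Let $f:C\to M$ be a coassociative immersion of a connected 4-manifold, so that $f^*\varphi=0$. Let $g$ be the induced metric. The map $V\mapsto f^*(V\lrcorner\varphi)$ identifies the normal bundle with the bundle $\Lambda^+$ of self-dual 2-forms [Mc].

A *tube* is a local diffeomorphism $E:D\to M$, where $D\subset\Lambda^+$ is a disc bundle of constant radius, which equals $f$ on the zero section and induces this identification. The form $\Phi=E^*\varphi$ satisfies
$$d\Phi=0,\qquad \Phi|_C=0,\qquad (y\lrcorner\Phi)|_C=y\quad (y\in\Lambda^+).\tag{1.1}$$

We say that $C$, with its tube, has **bounded geometry** if:

* $(C,g)$ is complete and has positive injectivity radius, and its curvature and each covariant derivative of the curvature are bounded;
* in normal coordinates on balls of a fixed radius, with radially parallel frames of $\Lambda^+$, the coefficients of $\Phi$ are uniformly bounded in each $C^k$.

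This holds in the setting of [JS], for the tube constructed in §4 there. It holds for every cover of a compact coassociative 4-fold. By interior estimates for Ricci-flat metrics and minimal submanifolds, it also holds for the normal exponential map if $M$ is a complete $G_2$-manifold with bounded curvature and positive injectivity radius, and $C$ is complete with bounded second fundamental form.

Fix a small $\epsilon>0$, depending only on the constants in this definition. For $1\le p\le\infty$ put
$$\mathcal M_p=\{v\in C^1(\Lambda^+)\cap L^p:\ \|v\|_{C^1}<\epsilon,\ E\circ v\text{ is coassociative}\},$$
$$\mathcal H_p=\{h\in L^p(\Lambda^+):dh=0\}.$$
In §2 we define a Banach space $X_p$ that contains both sets and induces the $L^p$ topology on them.

We call $C$ **$L^p$-unobstructed** if there is a smooth diffeomorphism $\Psi$ between neighbourhoods of $0$ in $X_p$, with $\Psi(0)=0$ and $D\Psi(0)=\mathrm{id}$, that identifies $\mathcal M_p$ with $\mathcal H_p$ near $0$. In that case $\mathcal M_p$ is, near $0$, a smooth Banach manifold with tangent space $\mathcal H_p$.

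### 1.3 New results

**Theorem A.** *Every coassociative 4-fold $C$ of bounded geometry is $L^p$-unobstructed for $2\le p\le4$. In particular, near $0$ the space $\mathcal M_2$ is a Hilbert manifold of dimension $\dim\mathcal H_2\ge b^+(C)$.*

*There are $\delta,K>0$, depending only on the bounded geometry constants, such that every $h\in\mathcal H_p$ with $\|h\|_{L^p}<\delta$ gives a deformation $v=\Psi^{-1}(h)$ with $\|v-h\|_{L^2}\le K\|h\|^2_{L^p}$. Every $v\in\mathcal M_p$ with $\|v\|_{L^p}<\delta/K$ arises in this way.*

No model at infinity, spectral gap, or finiteness of topology is assumed.

Say that $C$ has **bounded width** if there is a Lipschitz function $t:C\to\mathbb R$ with $\sup_{n\in\mathbb Z}\operatorname{vol}t^{-1}[n,n+1]<\infty$. This allows cylindrical ends, periodic ends, and aperiodic chains of compact pieces.

**Theorem B.** *If $C$ has bounded geometry and bounded width, it is $L^p$-unobstructed for every $1\le p\le\infty$.*

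Call $C$ **roughly cylindrical** if it is a compact manifold with boundary $L$, with $[0,\infty)\times L$ attached, and $g$ is uniformly equivalent on this end to a product metric $g_\infty$. Here $L$ may be disconnected, and neither $M$ nor $C$ is required to have a limit at infinity. In §5 we define a flux map $F:\mathcal M_\infty\to I$.

**Theorem C.** *Let $C$ be roughly cylindrical and of bounded geometry.*

1. *Two elements of $\mathcal M_\infty$ have the same flux if and only if their difference tends to zero at infinity. The difference then decays exponentially with all derivatives.*
2. *Near $0$, $\mathcal M_\infty$ is a smooth manifold of dimension $b^+(C)+\dim I$, and $F$ is a submersion. The fibre $F^{-1}(0)$ equals $\mathcal M_2$ and has dimension $b^+(C)$.*
3. *In the setting of [JS], every $v\in\mathcal M_2$ is $O(e^{-\lambda t})$ with all derivatives. The space $\mathcal M_C^\gamma$ coincides with $\mathcal M_2$ near $C$, and so is smooth of dimension $b^+(C)$ there, whenever*
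$$\max(\beta,-\lambda)\le\gamma<0 .$$
*Moreover, every element of $\mathcal M_\infty$ near $0$ is asymptotically cylindrical.*

Theorem C contains the theorems of [JS] and [Sa] quoted above. It removes the condition involving $\lambda_0$ and includes the endpoint rate. Exponential convergence of the deformations becomes a conclusion.

**Theorem D (sharpness).** *Among coassociative 4-folds of bounded geometry in closed $G_2$-structures:*

1. *There is one that fails to be $L^p$-unobstructed for every $4<p\le\infty$.*
2. *For each $1\le p<2$, there is one that fails to be $L^p$-unobstructed.*
3. *There is one with an exactly cylindrical end, $\lambda=2$, and a closed self-dual form $h=O(e^{-3t})$ with the following property. For $-3\le\gamma<-2$, $h$ is not tangent to any $C^2$ curve of deformations in the weighted space $e^{\gamma t}C^1$.*

**Theorem E.** *Special Lagrangians of bounded geometry in Calabi–Yau manifolds of any dimension are $L^p$-unobstructed for $2\le p\le 4$. The tangent space consists of the closed and coclosed $L^p$ 1-forms.*

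**An example.** Let $C$ be an infinite Galois cover of a compact coassociative $C_0$ with $\chi(C_0)+\operatorname{sign}(C_0)>0$. By Atiyah's $L^2$ index theorem [At] for $d^*\oplus d^+$, the von Neumann dimension of $\mathcal H_2$ is $b_1^{(2)}+\frac12(\chi+\operatorname{sign})>0$. So $\mathcal M_2$ is an infinite-dimensional manifold. One instance is the preimage in $\mathbb C^3\subset\mathbb R^7$ of a smooth ample divisor in an abelian threefold.

**Scope.** The examples in Theorem D are closed $G_2$-structures on disc bundles. I do not know whether torsion-free examples exist. Also, Theorem A does not cover those deformations of conical ends in [Lo] that are not in $L^4$.

### 1.4 Method and credit

The nonlinear term of the deformation equation is $dN(v)$, with $N(v)$ quadratic; compare [JS, Proposition 4.2]. So there is no need to invert $d$, whose range need not be closed. It suffices to replace $N(v)$ by a self-dual form with the same exterior derivative. In $L^2$ this is always possible, and $N(v)\in L^2$ when $v\in X_4$.

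The underlying identity $\|d^+a\|_{L^2}=\|d^-a\|_{L^2}$ is classical, and is used in this spirit by Donaldson and Sullivan [DS]. The weighted duality argument follows Hörmander [Hö], and the chart is of Kuranishi type. Joyce [J, Chapter 11] combines an $L^2$ bound on a primitive with local estimates in order to avoid eigenvalue bounds. Lemma 9 is an abelian form of the Chern–Simons decay argument in [Do, Chapter 4].

## 2. Local estimates

The letters $K,c$ denote positive constants that may change from line to line. In §§2–3 they depend only on the bounded geometry constants, unless stated otherwise.

Fix $r\le1/10$ with $10r$ less than the radius of the coordinate balls. Choose a maximal $r$-separated set $\{x_i\}\subset C$, and put $B_i=B(x_i,2r)$ and $B_i'=B(x_i,3r)$. These balls have bounded overlap, and their volumes are bounded above and below. For a form $u$ define
$$\|u\|_{k,p}=\big\|(\|u\|_{C^{k,1/2}(B_i)})_i\big\|_{\ell^p},\qquad [u]_p=\big\|(\|u\|_{L^2(B_i)})_i\big\|_{\ell^p}.$$
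Using $B'_i$ gives equivalent norms, and $[\,\cdot\,]_2$ is equivalent to the $L^2$ norm. Let $X_p$ be the Banach space of self-dual forms with $\|u\|_{1,p}<\infty$. Then $X_q\subset X_p$ continuously for $q\le p$, and $\|u\|_{C^1}\le K\|u\|_{1,p}$.

For self-dual $u$ we have $d^*u=-{*du}$. Thus $d$ has injective symbol on $\Lambda^+$, and interior regularity for $d+d^*$ gives
$$\|u\|_{C^{1,1/2}(B_i)}\le K\big(\|du\|_{C^{0,1/2}(B_i')}+\|u\|_{L^1(B_i')}\big).$$
Here $du$ may be understood distributionally. Consequently
$$\|u\|_{1,p}\le K(\|du\|_{0,p}+[u]_p),\tag{2.1}$$
and the $X_p$ and $L^p$ norms are equivalent on $\mathcal H_p$.

Put $Q(v)=v^*\Phi$, so that $E\circ v$ is coassociative exactly when $Q(v)=0$. For sections $v_0,v_1$ of $C^1$ norm less than $\epsilon$, put $u=v_1-v_0$ and
$$\theta(v_0,v_1)=\int_0^1(v_0+su)^*(u\lrcorner\Phi)\,ds,\qquad \theta(v)=\theta(0,v),\qquad N(v)=\theta(v)-v.$$

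**Lemma 1.** *We have $d\theta(v_0,v_1)=Q(v_1)-Q(v_0)$, the form $\theta(v_0,v_1)-\theta(v_1)+\theta(v_0)$ is exact, and*
$$|\theta(v_0,v_1)-u|\le K|u|\,(|v_0|+|\nabla v_0|+|v_1|+|\nabla v_1|).\tag{2.2}$$
*In coordinates, both $N(v)$ and $dN(v)=Q(v)-dv$ are smooth functions of $(x,v,\partial v)$. They have uniformly bounded derivatives of each order, and vanish to second order at $(v,\partial v)=0$.*

*Proof.* The first identity is the homotopy formula. For $C^1$ sections it holds distributionally, by approximation. The homotopy $y\mapsto sy$ of $D$ gives a 2-form $\vartheta$ with $d\vartheta=\Phi$ and $\theta(v)=v^*\vartheta$. The homotopy formula applied to $\vartheta$ gives the exactness statement.

The integrand defining $\theta(v_0,v_1)$ is linear in $u$, with coefficients depending smoothly on the 1-jet of $v_0+su$. By (1.1) it equals $u$ when that jet is zero. This proves (2.2) and the assertion about $N$.

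The expression $Q(v)-dv$ also depends only on the 1-jet of $v$. For smooth $v$ we have $N(sv)=O(s^2)$ locally in $C^1$, so $dN(sv)=O(s^2)$. Every 1-jet is attained by a smooth section, and the last assertion follows. ∎

Take $\epsilon$ so small that the right side of (2.2) is at most $|u|/4$. Then $\theta=\theta(v_0,v_1)$ satisfies
$$\tfrac34|u|\le|\theta|\le\tfrac54|u|,\qquad \theta\wedge\theta=(|\theta^+|^2-|\theta^-|^2)\,\mathrm{vol}\ge\tfrac12|u|^2\,\mathrm{vol}.\tag{2.3}$$

**Lemma 2.** *If $\epsilon$ is small enough, all elements of $\mathcal M_\infty$ are smooth, and any two satisfy*
$$\|v_1-v_0\|_{C^k(B_i)}\le K_k\|v_1-v_0\|_{L^1(B_i')}.$$
*In particular $\mathcal M_p\subset X_p$, and the $X_p$ and $L^p$ distances are equivalent on $\mathcal M_p$.*

*Proof.* Let $v\in\mathcal M_\infty$, and let $u$ be a coordinate difference quotient of $v$ with small step $s$. It satisfies an equation $A\cdot\partial u=G$, with $u$ and $G$ uniformly bounded. By Lemma 1, $A$ differs from the leading coefficient of $d|_{\Lambda^+}$ by at most $K(\epsilon+|s|)$.

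For a cutoff function $\chi$, the Calderón–Zygmund estimate gives
$$\|\chi u\|_{W^{1,8}}\le K(\|d(\chi u)\|_{L^8}+\|\chi u\|_{L^8})\le K(\epsilon+|s|)\|\chi u\|_{W^{1,8}}+K .$$
Absorbing the first term on the right, we obtain uniform local bounds for $v$ in $W^{2,8}\subset C^{1,1/2}$. Now $A$ and $G$ are bounded in $C^{0,1/2}$. Schauder estimates for systems with injective symbol bound $v$ in $C^{2,1/2}$, and inductively in every $C^k$.

Finally, $v_1-v_0$ is annihilated by the linear operator $\int_0^1DQ(v_0+s(v_1-v_0))\,ds$. This operator has uniformly injective symbol and coefficients bounded in every $C^k$. Its interior estimates give the claim. ∎

Let $Y_q$ be the Banach space of 2-forms with $\|\eta\|_{Y_q}=[\eta]_q+\|d\eta\|_{0,q}<\infty$.

**Lemma 3.** *If $p,q\in[1,\infty]$ and $p\le2q$, then $N$ is a smooth map from a ball of uniform radius in $X_p$ to $Y_q$. It satisfies*
$$\|N(v)\|_{Y_q}\le K\|v\|_{1,p}^2,\qquad \|DN(v)\|\le K\|v\|_{1,p}.$$

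*Proof.* Write $|v|_i=\|v\|_{C^{1,1/2}(B_i)}$. Composition with a smooth function is a smooth operation on the Banach algebra $C^{0,1/2}(B_i)$. By Lemma 1, the map $v\mapsto(N(v),dN(v))$ is therefore smooth from a small ball in $C^{1,1/2}(B_i)$ to $C^{0,1/2}(B_i)$. Its $k$-th derivative at $v$, evaluated on $u_1,\dots,u_k$, has norm at most
$$K_k\,|v|_i^{\max(2-k,0)}\,|u_1|_i\cdots|u_k|_i\qquad(k\ge0).$$
Each of these bounds has at least two factors in $\ell^p$, and $\ell^p\cdot\ell^p\subset\ell^q$. Taking $\ell^q$ norms of these bounds, and of the Taylor remainders that they control, proves the lemma. ∎

## 3. Proof of Theorem A

A **corrector of exponent $q$** is a linear operator $T$ on the 2-forms with $[\eta]_q<\infty$ such that
$$T\eta\text{ is self-dual},\qquad dT\eta=d\eta,\qquad [T\eta]_q\le K_T[\eta]_q .$$

**Proposition 4.** *If a corrector of exponent $q$ exists, then $C$ is $L^p$-unobstructed for $q\le p\le2q$, with chart*
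$$\Psi(v)=v+TN(v).$$

*Proof.* By (2.1), $T$ maps $Y_q$ boundedly to $X_q\subset X_p$. By Lemma 3, $\Psi$ is smooth near $0\in X_p$ and $D\Psi(0)=\mathrm{id}$. Moreover $\|D\Psi-\mathrm{id}\|\le\frac12$ on a ball whose radius depends only on $K_T$ and the bounded geometry constants. We take this ball inside $\{\|v\|_{C^1}<\epsilon\}$.

By the inverse function theorem, $\Psi$ maps this ball diffeomorphically onto an open set containing the ball of half the radius. Since
$$d\Psi(v)=dv+dN(v)=Q(v),$$
a point $v$ of the ball lies in $\mathcal M_p$ exactly when $\Psi(v)\in\mathcal H_p$. ∎

Let $\mathcal E=d\Omega_c^1(C)$ be the space of differentials of smooth compactly supported 1-forms. Write $L^2_w$ for $L^2$ with respect to the measure $w\,\mathrm{vol}$.

**Lemma 5.** *Suppose that a continuous function $w>0$ satisfies*
$$\int w|\xi|^2\le4\int w|\xi^+|^2\qquad\text{for all }\xi\in\mathcal E.\tag{3.1}$$
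*Then there is a linear map $T_w:L^2_{1/w}(\Lambda^2)\to L^2_{1/w}(\Lambda^+)$ of norm at most $2$ with $dT_w\eta=d\eta$.*

*Proof.* By (3.1), the functional $\xi^+\mapsto\int\eta\wedge\xi$ is well defined on the subspace $\{\xi^+:\xi\in\mathcal E\}$ of $L^2_w(\Lambda^+)$. Its norm is at most $2\|\eta\|_{L^2_{1/w}}$. Let $\zeta$ be its Riesz representative in the closure of this subspace, and put $T_w\eta=w\zeta$. For all $\xi\in\mathcal E$,
$$\int T_w\eta\wedge\xi=\int w\langle\zeta,\xi^+\rangle=\int\eta\wedge\xi .$$
This says that $T_w\eta-\eta$ is closed. ∎

For $\xi\in\mathcal E$, Stokes' theorem gives $\int(|\xi^+|^2-|\xi^-|^2)=\int\xi\wedge\xi=0$. Hence (3.1) holds for $w=1$ on every oriented Riemannian 4-manifold, and $T_1$ is a corrector of exponent $2$.

Proposition 4 now gives unobstructedness for $2\le p\le4$, with a chart of uniform size. The quantitative statements follow from $v-\Psi(v)=-T_1N(v)$ and Lemmas 2 and 3. The inequality $\dim\mathcal H_2\ge b^+(C)$ follows from the next lemma, which completes the proof of Theorem A.

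**Lemma 6.** *Let $\Pi$ be the orthogonal projection of $L^2(\Lambda^2)$ onto $\mathcal H_2$. Every closed $\omega\in L^2$ satisfies $\int\omega\wedge\omega\le\|\Pi\omega\|_{L^2}^2$. Thus $\Pi$ is injective on any space of closed compactly supported forms on which the cup product is positive definite.*

*Proof.* Write $\omega=k+\xi$ with $\xi\in\overline{\mathcal E}$ and $k\perp\mathcal E$. Then $k$ is closed and coclosed, so $k^+\in\mathcal H_2$. Since $\mathcal H_2\perp\mathcal E$, we have $\Pi\omega=k^+$. By Stokes' theorem and continuity, $\int k\wedge\xi=\int\xi\wedge\xi=0$. Therefore $\int\omega\wedge\omega=\|k^+\|^2-\|k^-\|^2$. ∎

## 4. Proof of Theorem B

From now on constants may depend on $C$. Rescale $t$ to be 1-Lipschitz, and put
$$S_m=t^{-1}[m,m+1],\qquad S_m^*=t^{-1}[m-1,m+2].$$
The volume bound implies that each $S_m$ meets a uniformly bounded number of the balls $B_i$. In particular $S_m$ is compact. Each $B_i$ meets at most two of the sets $S_m$. So $[\eta]_q$ is equivalent to the $\ell^q$ norm of $(\|\eta\|_{L^2(S_m)})_m$.

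We use a standard consequence of Hodge theory with boundary [Sc].

> **(P)** On a compact Riemannian manifold $W$ with smooth boundary, each smooth exact form $\xi$ has a smooth primitive $a$, depending linearly on $\xi$, with $\|a\|_{L^2}\le K_W\|\xi\|_{L^2}$.

**Lemma 7.** *There is a constant $K$ such that, for every $m$ and every $\xi\in\mathcal E$, the form $\xi$ has a smooth primitive $a_m$ on a neighbourhood of $S_m$ with $\|a_m\|_{L^2(S_m)}\le K\|\xi\|_{L^2(S_m^*)}$.*

*Proof.* Suppose not, and take a sequence of pairs $(m,\xi)$ violating the assertion with constants tending to infinity. For each term, mark the centres of the balls $B_i$ that meet $S_m$. After passing to a subsequence, the number of marked points is constant, and each mutual distance either stays bounded or tends to infinity. This groups the points into clusters.

By the Cheeger–Gromov compactness theorem [Ha], complete pointed manifolds of uniformly bounded geometry subconverge smoothly in the pointed sense. Apply this at one point of each cluster. Along a further subsequence we obtain as limit a finite disjoint union of complete manifolds, with finitely many marked points.

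In the limit choose a compact smooth domain $W$ that contains the closed $\frac52r$-balls about the marked points and lies in the union of the open $3r$-balls. Far along the sequence, $W$ embeds in $C$ with metric distortion at most $2$. Its image contains a neighbourhood of $S_m$ and lies in $S_m^*$. Then (P) on $W$ gives a uniform constant, a contradiction. ∎

**Lemma 8.** *There is $\delta_0>0$ such that $w=e^{-\delta_0|t-n|}$ satisfies (3.1) for every $n\in\mathbb Z$.*

*Proof.* Assume $\delta_0\le1$. Let $w_m$ be obtained from $w$ by replacing $t$ with $\min(\max(t,m),m+1)$. Then $dw=\sum_m dw_m$. Each $dw_m$ is distributionally closed, is supported in $S_m$, and satisfies $|dw_m|\le\delta_0w$.

Let $\xi=da$ with $a$ compactly supported, and take $a_m$ from Lemma 7. Near $S_m$, the form $(a-a_m)\wedge\xi=-d((a-a_m)\wedge a)$ is exact. Hence
$$\int w\,\xi\wedge\xi=-\sum_m\int dw_m\wedge a\wedge\xi=-\sum_m\int dw_m\wedge a_m\wedge\xi .$$
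The weight varies by a bounded factor on $S_m^*$, so Lemma 7 gives
$$\Big|\int w\,\xi\wedge\xi\Big|\le K\delta_0\sum_m\int_{S_m^*}w|\xi|^2\le K'\delta_0\int w|\xi|^2 .$$
Now $\int w|\xi|^2=2\int w|\xi^+|^2-\int w\,\xi\wedge\xi$. Choosing $K'\delta_0\le\frac12$ proves (3.1). ∎

Given $\eta$ with $[\eta]_q<\infty$, let $\eta_n$ equal $\eta$ on $t^{-1}[n,n+1)$ and zero elsewhere. Apply Lemma 5 to $\eta_n$ with the weight $e^{-\delta_0|t-n|}$. We obtain self-dual forms $u_n\in L^2$, linear in $\eta$, with $du_n=d\eta_n$ and
$$\|u_n\|_{L^2(S_m)}\le Ke^{-\delta_0|m-n|/2}\,\|\eta\|_{L^2(S_n)} .$$
So $T\eta=\sum_nu_n$ converges in $L^2_{\rm loc}$. By Young's inequality on $\mathbb Z$, $T$ is a corrector of every exponent $q\in[1,\infty]$. Proposition 4 with $q=p$ proves Theorem B. ∎

The construction also shows that
$$\eta-T\eta=\sum_n(\eta_n-u_n)\quad\text{is an }L^2_{\rm loc}\text{ limit of closed }L^2\text{ forms.}\tag{4.1}$$

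## 5. Proof of Theorem C

Let $C$ be roughly cylindrical. Then it has bounded width; let $T$ be the corrector of §4. In this section $t$ is the coordinate on $[0,\infty)\times L$, extended by zero, and $dt\wedge\mathrm{vol}_L$ is positively oriented.

A closed 2-form $\omega\in L^2_{\rm loc}$ on the end has a class $[\omega]_L\in H^2(L)$. By Poincaré duality this class is determined by the integrals $\int\omega\wedge\chi(t)\,dt\wedge\alpha$, where $\alpha$ is a harmonic 1-form on $L$ and $\chi$ is any bump function of integral one. Therefore
$$|[\omega]_L|\le K\|\omega\|_{L^2([s,s+1]\times L)}\qquad\text{for every }s\ge0.\tag{5.1}$$
In particular, closed $L^2$ forms have class zero. By (4.1), $[\eta-T\eta]_L=0$ whenever $[\eta]_\infty<\infty$.

For $v\in\mathcal M_\infty$, the form $\theta(v)$ is closed on $C$. Define the **flux** by
$$F(v)=[\theta(v)]_L\in I .$$

### 5.1 A decay lemma

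**Lemma 9.** *Let $\omega$ be a bounded smooth closed 2-form on $([0,\infty)\times L,g_\infty)$ with $[\omega]_L=0$. Suppose that*
$$\omega\wedge\omega\ge(c|\omega|^2-Ae^{-\nu t})\,\mathrm{vol},\qquad c,\nu>0,\quad A\ge0 .$$

*(i) There are $K,\mu>0$, depending only on $L,c,\nu$, such that*
$$\int_{t\ge s}|\omega|^2\le K(A+\|\omega\|_{L^\infty}^2)\,e^{-2\mu s}.$$

*(ii) If $A=0$ and $|\omega^-|\le A'e^{-\nu t}|\omega|$ with respect to $g_\infty$, one may take $\mu=\lambda$, with $K$ depending also on $A'$.*

*Proof.* Write $\omega=b_t+dt\wedge\alpha_t$, so that $\dot b=d_L\alpha$. Each $b_t$ is exact. Let $a_t$ be its coexact primitive, and put
$$H(t)=\int_La_t\wedge b_t,\qquad m(t)=\int_{\{t\}\times L}|\omega|^2 .$$
Then $|H|\le Km$, so $H$ is bounded. Since $\dot a-\alpha$ is closed and $b$ is exact,
$$H'=2\int_L\dot a\wedge b=2\int_L\alpha\wedge b .$$
Also $\omega\wedge\omega=2\,dt\wedge\alpha\wedge b$, and so $H'\ge cm-KAe^{-\nu t}$.

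It follows that $G(s)=\int_s^\infty m$ is finite. Hence $m$, and with it $H$, tends to zero along some sequence $t\to\infty$. Integrating up to this sequence gives
$$cG(s)\le-H(s)+KAe^{-\nu s}\le-KG'(s)+KAe^{-\nu s}.\tag{5.2}$$
At $s=0$ this bounds $G(0)$ by $K(A+\|\omega\|^2_{L^\infty})$. Gronwall's inequality proves (i).

For (ii), expansion in eigenforms of $-{*d}$ gives
$$-H=\langle a,-{*da}\rangle_{L^2(L)}\le\lambda^{-1}\|b\|^2_{L^2(L)} .$$
Self-duality for $g_\infty$ means $\alpha=*b$. So for $t$ beyond a fixed $t_0$ the hypothesis gives $|\alpha-{*b}|\le Ke^{-\nu t}|b|$, with $Ke^{-\nu t}<1$. Thus
$$H'\ge2(1-Ke^{-\nu t})\|b\|_{L^2(L)}^2\ge2\lambda(1-Ke^{-\nu t})(-H).$$
Since $e^{-\nu t}$ is integrable, $-H(s)\le K\|\omega\|_{L^\infty}^2e^{-2\lambda s}$. By (5.2), $cG\le-H$, which proves (ii). ∎

### 5.2 Part 1

Let $v_0,v_1\in\mathcal M_\infty$ and $\omega=\theta(v_0,v_1)$. By Lemma 1, $\omega$ is closed and $[\omega]_L=F(v_1)-F(v_0)$. If $v_1-v_0$ tends to zero, or lies in $L^2$, this class vanishes by (2.3) and (5.1).

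Conversely, suppose that the class vanishes. By (2.3) and the equivalence of $g$ and $g_\infty$, Lemma 9(i) applies with $A=0$. Together with Lemma 2 it gives
$$|\nabla^k(v_1-v_0)|\le K_k\,e^{-\mu t}\,\|v_1-v_0\|_{L^\infty}.\tag{5.3}$$
This proves part 1. Taking $v_0=0$ also shows that $F^{-1}(0)=\mathcal M_2$.

### 5.3 Part 2

First we show that $\dim\mathcal H_2=b^+(C)$. This linear fact goes back to [APS]; we include a proof for our metrics. By Lemma 6, only the upper bound is needed.

Let $h\in\mathcal H_2$. It is exact on $[n,n+1]\times L$, so (P) gives a primitive $a$ there, with a constant independent of $n$. Let $\chi$ be a translate of a fixed cutoff, equal to $1$ near $t=n$ and to $0$ near $t=n+1$. Define $h_n$ to be $h$ for $t\le n$, to be $d(\chi a)$ for $n\le t\le n+1$, and to be zero beyond.

The form $h_n$ is closed, compactly supported and linear in $h$, and $h_n\to h$ in $L^2$. On any finite-dimensional subspace of $\mathcal H_2$, the quadratic form $\int h_n\wedge h_n$ is therefore positive definite for large $n$. This gives $\dim\mathcal H_2\le b^+(C)$.

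Next consider the map $\mathcal H_\infty\to I$, $h\mapsto[h]_L$. Its kernel is $\mathcal H_2$, by Lemma 9(i) and (5.1). To see that it is onto, represent a class in $I$ by a closed form $\omega$ on $C$ that is translation-invariant on the end. Then
$$h=\omega^++T\omega^-=\omega-(\omega^--T\omega^-)$$
is self-dual and closed. It is bounded by (2.1), and $[h]_L=[\omega]_L$. Hence $\dim\mathcal H_\infty=b^+(C)+\dim I$.

By Theorem B, $\Psi$ identifies $\mathcal M_\infty$ with $\mathcal H_\infty$ near $0$. The form $\theta(v)-\Psi(v)=N(v)-TN(v)$ has class zero, so $F(v)=[\Psi(v)]_L$. In this chart $F$ is therefore a surjective linear map with kernel $\mathcal H_2$. This proves part 2.

### 5.4 Part 3

We use the tube of [JS, §4]. Over the end, $\Lambda^+$ is identified linearly with the pull-back of the normal bundle $\nu_L$ of $L$. In this identification:

* $g=g_\infty+O(e^{\beta t})$ and $\Phi=\Phi_\infty+O(e^{\beta t})$ with all derivatives, where $\Phi_\infty$ is the pull-back of the cylindrical $G_2$-form;
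* if $C$ is the graph over the cylinder of the normal field $v_C=O(e^{\beta t})$, then $E\circ v$ is the graph of $v_C+v$.

By (5.3), the elements of $\mathcal M_2$ are uniformly $O(e^{-\mu t})$ in $C^1$. So by (2.2), for $v_0,v_1\in\mathcal M_2$ the form $\theta(v_0,v_1)$ satisfies the hypothesis of Lemma 9(ii) with uniform constants. Hence (5.3) holds on $\mathcal M_2$ with $\mu=\lambda$.

For $\beta\le\gamma<0$, the deformation $E\circ v$ has rate $\gamma$ exactly when $v=O(e^{\gamma t})$ with all derivatives. If also $\gamma\ge-\lambda$, then for $v\in\mathcal M_\infty$ this condition is equivalent to $v\in\mathcal M_2$. By (5.3) with $\mu=\lambda$, and Lemma 2, each weighted $C^k$ topology of rate $\gamma$ agrees on $\mathcal M_2$ with the $L^2$ topology. So $\mathcal M^\gamma_C=\mathcal M_2$ near $C$.

Finally, let $v\in\mathcal M_\infty$ be close to $0$. By [Mc], the small sections $v_\infty$ of $\nu_L$ with special Lagrangian graph form a manifold whose tangent space is the space of harmonic 1-forms on $L$. Regard such a $v_\infty$ as a section over the end, independent of $t$. Then
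$$\theta(v_\infty)=\theta_\infty+\eta,\qquad\eta=O(e^{\beta t}),$$
where $\theta_\infty$ is defined by the same formula as $\theta(v_\infty)$, using $\Phi_\infty$. It is closed because $v_\infty^*\Phi_\infty=0$.

The derivative at $0$ of $v_\infty\mapsto[\theta_\infty]_L$ sends a harmonic 1-form $\alpha$ to $\pm[*\alpha]$. So this map is a local diffeomorphism to $H^2(L)$; these are Hitchin's coordinates [Hi]. Choose $v_\infty$ with $[\theta_\infty]_L=F(v)$.

By Lemma 1, $\omega=\theta(v_\infty,v)+\eta$ differs from $\theta(v)-\theta_\infty$ by an exact form. So $\omega$ is closed and has class zero. By (2.3) it satisfies the hypothesis of Lemma 9(i) with $\nu=-2\beta$. Hence $\int_{t\ge s}|v-v_\infty|^2$ decays exponentially. All derivatives of $v-v_\infty$ are bounded, so interpolation gives decay of every derivative at any smaller exponential rate. Thus $E\circ v$ is asymptotically cylindrical. ∎

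## 6. Proof of Theorem D

### 6.1 Prescribing the quadratic term

Let $(C,g)$ be an oriented Riemannian 4-manifold of bounded geometry. Let $\sigma$ be a 2-form on $C$ that is bounded together with each covariant derivative. A local oriented orthonormal coframe gives the frame
$$\omega_1=e^{12}+e^{34},\qquad\omega_2=e^{13}-e^{24},\qquad\omega_3=-e^{14}-e^{23}$$
of $\Lambda^+$. Let $y_a$ be the fibre coordinates and $\nabla y_a$ their covariant differentials. The forms
$$\tau=\sum_a y_a\omega_a,\qquad \psi=\tfrac13\sum_{\rm cyclic}y_1\,\nabla y_2\wedge\nabla y_3$$
are independent of the frame. Put
$$\varphi=d(\tau+\psi+|y|^2\sigma).$$

Along the zero section this is the standard $G_2$-form $dy_1\wedge dy_2\wedge dy_3+\sum dy_a\wedge\omega_a$. It is therefore a closed $G_2$-structure on a disc bundle $M=D$ of small constant radius. The zero section is coassociative with induced metric $g$, and it has bounded geometry for the tube $E=\mathrm{id}$.

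Here $Q(v)=d(v+|v|^2\sigma+v^*\psi)$, and $v^*\psi$ is cubic in $v$. So a $C^2$ curve of solutions $v_s=sh+s^2u+o(s^2)$ yields a self-dual form $u$, in the same function space, with
$$d(u+|h|^2\sigma)=0.\tag{6.1}$$
If $C$ is $L^p$-unobstructed, (6.1) thus has a solution $u\in X_p$ for every $h\in\mathcal H_p$.

### 6.2 Part 1: the range $p>4$

**The manifold.** For $j\ge1$ put $c_j=(10j,0)\in\mathbb C^2$ and
$$Z_j=(c_j+j^{-1}\mathbb Z^4)\cap B(c_j,1).$$
This set has between $cj^4$ and $Kj^4$ points.

Fix a smooth $\phi:\mathbb C^2\to[0,1]$ that vanishes on $B(0,2)$ and equals $1$ outside $B(0,3)$. Put $\rho=j^{-1}+(1-j^{-1})\phi(x-c_j)$ on $B(c_j,3)$, and $\rho=1$ elsewhere. Let $g_0$ be the Euclidean metric. All derivatives of $\rho$ are bounded and $\rho\le1$. Rescaling the balls $B(x,c\rho(x))$ therefore shows that $\rho^{-2}g_0$ has bounded geometry.

In this metric the points $z\in Z_j$ are the centres of disjoint flat balls of radius $1/3$. Identify each with a standard ball by $x\mapsto j(x-z)$. Replace it by a copy $U_z$ of the blow-up of that ball at the origin, with a fixed Hermitian metric that is standard near the boundary. Let $C$ be the resulting manifold, with the orientation **opposite** to the complex one. It has bounded geometry, and each exceptional sphere has self-intersection $+1$.

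The pull-back $\Omega$ of $\operatorname{Re}(dz_1\wedge dz_2)$ is anti-self-dual on $C$. Put $\sigma=\rho^{-2}\Omega$. This form is bounded with all derivatives. It is the same on every $U_z$, and vanishes there only on the exceptional sphere.

**The obstruction.** Suppose that $h$ and $u$ are bounded self-dual forms satisfying (6.1). Fix a cutoff $\chi$ equal to $1$ on $B(0,3)$ and supported in $B(0,4)$. Let $\xi_j\in\mathcal E$ be the pull-back of
$$d\big(\chi(x-c_j)\operatorname{Re}((z_1-10j)\,dz_2)\big).$$
Over $B(c_j,3)$ we have $\xi_j=\rho^2\sigma$, which is anti-self-dual. The rest of its support lies in a Euclidean annulus of fixed size, on which $\xi_j$ is uniformly bounded. Hence
$$0=\int\xi_j\wedge(u+|h|^2\sigma)=-\int_{\text{over }B(c_j,3)}\rho^2|\sigma|^2|h|^2+O(1).$$
In particular, the seminorms
$$n_j(h)=\Big(j^{-2}\sum_{z\in Z_j}\int_{U_z}|\sigma|^2|h|^2\Big)^{1/2}$$
satisfy $\sup_jn_j(h)<\infty$.

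**A form violating this bound.** Fix $4<p<\infty$. Let $\omega_z$ be copies of a fixed Thom form of the exceptional sphere, compactly supported in $U_z$. Put $h_z=\Pi\omega_z$. By Lemma 6,
$$1\le\|h_z\|_{L^2}^2=\langle h_z,\omega_z\rangle\le K\|h_z\|_{L^2(U_z)},\qquad \|h_z\|_{L^2}\le K .$$
By (2.1), $|\Pi\eta(x)|\le K\|\eta\|_{L^2}$ for all $\eta$ and $x$. The forms $\omega_z$ are orthogonal and have equal norms, so Bessel's inequality gives
$$\sum_z|h_z(x)|^2\le K .$$
Thus $h_z$ is uniformly bounded and has a definite amount of $L^2$ mass in $U_z$. Discarding a thin neighbourhood of the exceptional sphere, we obtain $\int_{U_z}|\sigma|^2|h_z|^2\ge c$.

Let $h=\sum_{z\in Z_j}\pm h_z$, with independent uniformly random signs. Then
$$\mathbb E\,n_j(h)^2=\sum_{z\in Z_j}n_j(h_z)^2\ge cj^2 .$$
On the other hand, Khintchine's inequality gives
$$\mathbb E\|h\|_{L^p}^p\le K\int\Big(\sum_{z\in Z_j}|h_z|^2\Big)^{p/2}\le K\int\sum_{z\in Z_j}|h_z|^2\le Kj^4 ,$$
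so $\mathbb E\|h\|^2_{L^p}\le Kj^{8/p}$.

The continuous seminorm $n_j$ on the Banach space $\mathcal H_p$ therefore has norm at least $cj^{1-4/p}$, which tends to infinity. By the uniform boundedness principle, some $h\in\mathcal H_p\subset\mathcal H_\infty$ has $\sup_jn_j(h)=\infty$. For this $h$, (6.1) has no bounded self-dual solution. So $C$ is neither $L^p$-unobstructed nor $L^\infty$-unobstructed.

### 6.3 Parts 2 and 3

Let $X$ be the blow-up of a complex 2-torus at one point, with its complex orientation, so that $b^+(X)=3$. Fix $x_0$ on the exceptional curve, and a Hermitian metric on $X$ that is flat near $x_0$. Put $t=-\log\operatorname{dist}(\cdot,x_0)$ near $x_0$.

For $\kappa\ge0$, give $C=X\setminus\{x_0\}$ a conformal metric $g$ equal to $e^{2\kappa t}(dt^2+g_{S^3})$ for large $t$. Its end is a cylinder if $\kappa=0$ and a cone if $\kappa>0$. In both cases it has bounded geometry.

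Let $h$ be the real part of a nonzero holomorphic 2-form on $X$. It vanishes exactly on the exceptional curve, as does the imaginary part. So the values at $x_0$ of the closed self-dual forms on $X$ span a subspace of $\Lambda^+_{x_0}$ of dimension at most one. Choose $y_0\ne0$ orthogonal to this subspace.

Let $A$ be an open annulus about $x_0$ in the flat region. For $\eta\in L^2(A,\Lambda^2)$, extended by zero, put
$$\ell(\eta)=\langle(T_1\eta)(x_0),y_0\rangle ,$$
where $T_1$ is the operator of Lemma 5 on $X$. The form $T_1\eta$ is closed and self-dual near $x_0$, so $\ell$ is a continuous functional. By the choice of $y_0$, every self-dual $u\in L^2(X)$ with $du=d\eta$ satisfies $\langle u(x_0),y_0\rangle=\ell(\eta)$.

The functional $\ell$ is nonzero. Indeed, extend $y_0$ as a constant form $da$ in the flat region. Let $\chi$ be a cutoff supported in that region and equal to $1$ near $x_0$, with $d\chi$ supported in $A$. Then $u=\chi y_0$ and $\eta=-d\chi\wedge a$ satisfy $du=d\eta$, so $\ell(\eta)=|y_0|^2$.

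Since $h\neq0$ almost everywhere, the forms $|h|_g^2\sigma$ with $\sigma\in\Omega^2_c(A)$ are dense in $L^2(A,\Lambda^2)$. Choose $\sigma$ with $\ell(|h|_g^2\sigma)\ne0$, and apply §6.1.

Suppose that a self-dual $u\in L^2(C)$ solves (6.1). By conformal invariance, $u\in L^2(X)$. The equation extends across $x_0$, because a cutoff at radius $s$ has differential of $L^2$ norm $O(s)$. Hence $u$ is smooth near $x_0$, and $u(x_0)\neq0$. In the metric $g$, for large $t$,
$$|u|\ge ce^{-(2+2\kappa)t},\qquad |h|\le Ke^{-(3+2\kappa)t},\qquad \mathrm{vol}=e^{4\kappa t}\,dt\wedge\mathrm{vol}_{S^3}.$$

For $1\le p<2$, take $\kappa=p/(2-p)$, so that $p(2+2\kappa)=4\kappa$. Then $h\in\mathcal H_p$ but $u\notin L^p$. Since $X_p\subset L^2\cap L^p$, equation (6.1) has no solution in $X_p$. This proves part 2.

For part 3, take $\kappa=0$. Then $\varphi$ is translation-invariant far along the end, and $\lambda=2$ for the round $S^3$. We have $h=O(e^{-3t})$, but no self-dual solution of (6.1) is $O(e^{\gamma t})$ with $\gamma<-2$. ∎

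## 7. Proof of Theorem E

Let $C^n$ be special Lagrangian in a Calabi–Yau manifold $(M,\omega,\Omega)$, and identify its normal bundle with $T^*C$ using $\omega$. For a tube $E$, let $\Phi$ be the pair $E^*(\omega,\pm\operatorname{Im}\Omega)$. With the appropriate sign, McLean's calculation [Mc] gives
$$d\Phi=0,\qquad\Phi|_C=0,\qquad(y\lrcorner\Phi)|_C=(y,*y).$$
Define bounded geometry, $X_p$, $\mathcal M_p$ and $L^p$-unobstructedness as before, with 1-forms in place of self-dual forms. Let $\mathcal H_p$ consist of the closed and coclosed $L^p$ 1-forms.

Put $N(v)=\theta(v)-(v,*v)$, so that $Q(v)=(dv,d{*v})+dN(v)$. The proofs of (2.1) and Lemmas 1–3 use only the identities above and the injectivity of the symbol of the linearised operator. That operator is now $v\mapsto(dv,d{*v})$. So these proofs apply, with $W^{1,2n}$ in place of $W^{1,8}$ in Lemma 2.

It remains to supply a corrector of exponent $2$. Let $P$ be the orthogonal projection of $L^2(\Lambda^1)$ onto the closure of $dC_c^\infty(C)$. Forms in the range of $P$ are closed, and forms in the range of $1-P$ are coclosed. For $(\eta_1,\eta_2)\in L^2(\Lambda^1\oplus\Lambda^{n-1})$ put
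$$u=T(\eta_1,\eta_2)=(1-P)\eta_1+P(*^{-1}\eta_2).$$
This operator is bounded on $L^2$, and $du=d\eta_1$ and $d{*u}=d\eta_2$. So $\Psi(v)=v+TN(v)$ satisfies $(d\Psi(v),d{*\Psi(v)})=Q(v)$. The proof of Proposition 4 shows that $\Psi$ is the required chart for $2\le p\le4$. ∎
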